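\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of the Asymptotics of Non--Adiabatic Wave Packets
in a Born--Oppenheimer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagedorn and Joye showed that the exponentially small wave produced at
avoided crossings in a one--dimensional Born--Oppenheimer model is
asymptotically Gaussian. We give a short proof that includes the stationary
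Landau--Zener formula on which their argument relies, for any number of levels
and all the crossing patterns they allow.

The complex paths we use are given by one explicit formula, and they damp the
unwanted components strongly enough that a single Duhamel estimate suffices.
Reflection is controlled by monotonicity of the current along a curve of the
same kind. The error bound is uniform in time and in the gap parameter. Its
exponent is $5/2$, which we show is optimal. This corrects the exponent in the
original statement.
\end{abstract}

\section{Introduction}

This paper concerns the molecular Schr\"odinger equation
\begin{equation}\label{schr}
i\eps^2\,\partial_t\psi=\Big(-\frac{\eps^4}{2}\,\partial_x^2+h(x,\delta)\Big)\psi
\qquad\mbox{in}\quad L^2(\R,\C^m).
\end{equation}
The self--adjoint matrix $h$ is analytic in $x$ and has limits at $\pm\infty$.
Its eigenvalues cross when $\delta=0$, and the crossings are avoided when
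$\delta>0$. We write $\hbar=\eps^2$ throughout.

The simplest case has two levels and one avoided crossing. Send in a wave packet
from the left on one level, with energy density of modulus about
$e^{-G(E)/\hbar}$. At energy $E$, the amplitude for changing level has modulus
about $e^{-\Im\gamma(E)/\hbar}$, where $\gamma$ is a complex action. The wave on
the other level therefore concentrates at the energy that minimizes
$G+\Im\gamma$. Hagedorn and Joye \cite[Theorem 5.1]{HJ} proved that it is, to
leading order, an explicit multiple of a freely moving Gaussian
\begin{equation}\label{gauss}
\varphi_0(A,B,\eps^2,a,\eta,x)=\pi^{-1/4}\,\eps^{-1/2}A^{-1/2}
\exp\Big(-\frac{B(x-a)^2}{2A\eps^2}+\frac{i\eta(x-a)}{\eps^2}\Big).
\end{equation}
We reprove their general result as Theorem \ref{main}. The only outside tools
are elementary analysis and analytic perturbation theory for matrices \cite{K}.

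The main difficulty is the formula for the amplitude at fixed energy, which
\cite{HJ} imports from \cite{J2}. One must carry a solution past the complex
crossing points while keeping all the other modes small. Let $f$ be the difference
of the momenta of two modes at $\delta=0$. Along a graph $y=y(x)$ close to the real
axis, their relative growth rate is approximately $(yf)'/\hbar$. On the graphs
\begin{equation}\label{idea}
y'=-K\,\sgn(f)\,\frac{|y|}{1+x^2}
\qquad\mbox{we have}\qquad
(yf)'=yf'-\frac{K\,|y|\,|f|}{1+x^2}.
\end{equation}
For large $K$ this is negative, provided $yf'<0$ at the zeros of $f$. That is just
what the hypothesis on the crossing pattern provides. In the coordinates
$(\arctan x,\log|y|)$ the graphs have slopes $\pm K$, so one triangle contains the
paths for all the modes. The damping also dominates the coupling at every point,
so no integration by parts is needed.

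The other steps shorten as well. A differential inequality for the current
replaces the superadiabatic iteration that \cite{HJ} uses to bound reflection.
The Riemann--Lebesgue lemma replaces the estimates on energy derivatives of
generalized eigenvectors. The Gaussian comes from one pointwise inequality in
momentum space.

\medskip\noindent{\bf Remarks}\\
1.\ One point of the statement has to change. In \cite{HJ} the error is
$O(\eps^pe^{-\alpha(E^*)/\eps^2})$ with $p$ arbitrarily close to $3$.
We prove it with $p=5/2$, and Proposition \ref{sharp} shows that it is false for
every $p>5/2$. The leading term, of order $\eps^{3/2}e^{-\alpha(E^*)/\eps^2}$, is
unchanged. Our references are to the June 2004 preprint. We have not compared it
with the journal version, where this may already be corrected.\\
2.\ In other respects we obtain slightly more. The outgoing wave needs no error
term $O_\eps(1/t)$, and the threshold for $\eps$ does not depend on $\delta$.

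\medskip
Section 2 contains the hypotheses and defines the complex action. The stationary
problem is solved in Section 3. Section 4 passes to wave packets, and Section 5
states and proves the main theorem. Four routine proofs are collected in
Section 6.

We owe the overall plan to \cite{HJ}: superpose generalized eigenvectors, then
use Laplace's method and Parseval's identity. The complex WKB method goes back to
work described in \cite{F,O}, and the geometric prefactor appears in \cite{JKP}.
Avoided crossings of two levels were treated in \cite{J1}. The closest precursor
of Section 3 is Joye's paper \cite{J2}. From it we take the notion of a
dissipative domain, with a separate path for each mode, and the supremum norm
argument on that domain. Its existence proof also starts at $\delta=0$ and
perturbs, and, as we recall it, uses graphs subject to a differential inequality.
We claim no credit for that strategy. Our contribution there is the single
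construction (\ref{idea}) and the use of its strict damping. The identity for the
current is a matrix form of the classical Green transform \cite{Hi}.
Joye and Marx \cite{JM} extended \cite{HJ} to general dispersive systems, again
relying on \cite{J2}. For reflected wave packets in the scalar case, see
\cite{BJT}.

\section{Hypotheses and Continuation of the Electronic Levels}

We write $z=x+iy$ and $\jx=(1+x^2)^{1/2}$. Constants $C,c>0$ are independent of
$z,E,t,\eps$ and small $\delta$, unless we say otherwise.

\medskip\noindent{\bf H1}:\quad
The matrix $h(z,\delta)$ is continuous for $|y|\le b_0$ and $0\le\delta\le d$,
analytic in $z$, and self--adjoint for real $z$. For some $\nu>0$,
\[
\|h(z,\delta)-h(\pm\infty,\delta)\|\le C\jx^{-2-\nu}\qquad\mbox{when }\pm x\ge0 .
\]

\noindent{\bf H2}:\quad
For $\delta>0$, the eigenvalues satisfy $e_1(x,\delta)<\dots<e_m(x,\delta)$ on
$[-\infty,\infty]$. For $\delta=0$, they are real analytic functions
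$\lambda_1,\dots,\lambda_m$ with distinct limits at each end of the line, numbered
in increasing order at $-\infty$. If $l<l'$, then $\lambda_l-\lambda_{l'}$ has at
most one real zero, where its derivative is positive. For each $l$, the levels
that $\lambda_l$ meets have indices all larger than $l$ or all smaller than $l$.

\medskip\noindent{\bf H3}:\quad
The compact interval $\Delta$ has non-empty interior, and
$\min\Delta>\sup_{x,\delta}\,\max\sigma(h(x,\delta))$.

\medskip
These follow from {\bf H4}, {\bf H5} and {\bf H7} of \cite{HJ}, where $\Delta$
also lies above the electronic spectrum. We usually omit $\delta$ from the
notation. On the real axis we choose unit eigenvectors $\phi_l$ with
$\langle\phi_l,\phi_l'\rangle=0$, and we define the momenta
\[
k_{\pm l}(x,E)=\pm\sqrt{2(E-e_l(x))},\qquad l=1,\dots,m .
\]
The index $\mu$ will range over $\pm1,\dots,\pm m$. Positive indices describe
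motion to the right.

Let $\pi(l)$ be the rank of $\lambda_l(+\infty)$ among the limits at $+\infty$,
counted from below. Fix the incoming level $j$ and put $n=\pi(j)$. Set $s=-1$ if
$\lambda_j$ meets a level of smaller index, and $s=1$ otherwise.

Choose $b<b_0/2$ so small that two things hold for $|y|\le2b$. First, the
$\lambda_l$ are analytic and coincide only at the real crossings. Second,
\begin{equation}\label{pos}
\Re\langle v,(E-h(z,\delta))v\rangle\ge c\,|v|^2
\qquad(v\in\C^m,\ E\in\Delta).
\end{equation}
By (\ref{pos}), we may always use principal square roots for the momenta. Since
the limiting eigenvalues are simple, {\bf H1} and Cauchy's formula show that
$\lambda_l-\lambda_l(\pm\infty)$, $\lambda_l'$ and $\lambda_l''$ are
$O(\jx^{-2-\nu})$ for $|y|\le b$, $\pm x\ge0$.

Take $R$ so that all real crossings lie in $(-R,R)$. For $0<y_1<b$, set
\[
T_\pm=\{\pm x\ge R,\ |y|\le b\},\qquad
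\Omega=T_-\cup T_+\cup\{y_1\le sy\le b\}.
\]
Thus $\Omega$ is simply connected, and it consists of two half--strips joined by
a bridge. We fix $y_1$ in Lemma \ref{paths}, independently of $\delta$. A tilde
denotes analytic continuation from $T_-$ into $\Omega$. Functions without a tilde
are continued directly from the real axis into $T_\pm$.

Let $\zeta$ be the loop that runs along the real axis from $0$ to $-R$, through
$\Omega$ to $R$, and along the real axis back to $0$. Continuing $k_j$ along
$\zeta$, we define
\[
\gamma(E)=\int_\zeta k_j(z,E)\,dz .
\]

\begin{lem}\label{cont}
Fix $y_1$. For small $\delta>0$, the continuations above exist, and:\\
{\rm i)} $\wt e_l\to\lambda_l$ uniformly on $\Omega$ as $\delta\to0$. The matrix
$(\wt\phi_1,\dots,\wt\phi_m)$ and its inverse are bounded on $\Omega$. The functions
$\wt e_l-\wt e_l(\pm\infty)$, $\wt e_l{}'$ and $\wt\phi_l{}'$ are
$O(\jx^{-2-\nu})$ for $\pm x\ge0$.\\
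{\rm ii)} On $T_+$, $\wt e_l=e_{\pi(l)}$ and $\wt\phi_l$ is a constant multiple of
$\phi_{\pi(l)}$. In particular $\wt\phi_j=e^{-i\theta}\phi_n$, where
$|\Im\theta|\le C$.\\
{\rm iii)} $\gamma$ is bounded in $C^3(\Delta)$, and $\Im\gamma\to0$ in
$C^2(\Delta)$ as $\delta\to0$.
\end{lem}

The next lemma serves only to match our notation with that of \cite{HJ}.

\begin{lem}\label{loops}
For small $\delta>0$, each real crossing splits into a conjugate pair of square
root branch points. The quantities $\gamma$ and $\theta$ (the latter modulo $2\pi$)
are the sums of those for the elementary loops around the branch points with
$sy>0$ that come from the crossings of $\lambda_j$, taken from left to right.
These loops are clockwise if $s=1$ and counterclockwise if $s=-1$.
\end{lem}

For $n=j\pm1$, our $\gamma$ and $\theta$ are therefore the quantities
$\int_\zeta k_j\,dz$ and $\theta_j(\zeta)$ in \cite[Theorem 5.1]{HJ}. In general
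they give the product in \cite[Theorem 3.1]{HJ}.

\section{Generalized Eigenvectors}

For $E\in\Delta$, every solution of $-\frac{\hbar^2}{2}\Psi''+h\Psi=E\Psi$ is
analytic in the whole strip. With $\Pi=-i\hbar\Psi'$, the equation reads
\begin{equation}\label{sys}
\hbar\Psi'=i\,\Pi,\qquad \hbar\Pi'=2i\,(E-h)\Psi .
\end{equation}
We expand
\begin{equation}\label{frame}
\binom{\Psi}{\Pi}=\sum_\mu v_\mu\chi_\mu,\qquad
\chi_\mu=\frac1{\sqrt{2k_{|\mu|}}}\binom{\phi_{|\mu|}}{k_\mu\phi_{|\mu|}} .
\end{equation}
If $X$ is the matrix with columns $\chi_\mu$ and $M=-X^{-1}X'$, then
\begin{equation}\label{veq}
v_\mu'=\frac i\hbar\,k_\mu v_\mu+(Mv)_\mu .
\end{equation}
The diagonal of $M$ vanishes. Indeed, on the real axis, with $k=k_{|\mu|}$ and
$\phi=\phi_{|\mu|}$,
\[
-M_{\mu\mu}=\tfrac12k^{1/2}\langle\phi,(k^{-1/2}\phi)'\rangle
+\tfrac12k^{-1/2}\langle\phi,(k^{1/2}\phi)'\rangle=\langle\phi,\phi'\rangle=0 .
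\]
By analytic continuation and Lemma \ref{cont},
\begin{equation}\label{Mb}
\wt M_{\mu\mu}=0\qquad\mbox{and}\qquad\|\wt M(z)\|\le C\jx^{-2}\qquad\mbox{on }\Omega .
\end{equation}
On $\R\cup T_-\cup T_+$, put $S_\mu(z)=\int_0^zk_\mu$ and
$c_\mu=v_\mu e^{-iS_\mu/\hbar}$. Note that
$\Im S_\mu(z)=\int_0^y\Re k_\mu(x+iy')\,dy'$ is bounded.

\begin{lem}\label{limits}
Fix $\eps$ and $\delta$. The vector $c=(c_\mu)$ has limits $c(\pm\infty)$ that do
not depend on $y$. The linear maps $c(0)\mapsto c(\pm\infty)$ are invertible and
continuous in $E$. Uniformly in $y$ and $E$,
$|c(z)-c(\pm\infty)|\le C_{\eps,\delta}\jx^{-1}|c(0)|$ for $\pm x\ge0$.
\end{lem}

On the real axis, (\ref{sys}) shows that the current
\begin{equation}\label{current}
F=2\Re\langle\Psi,\Pi\rangle=\sum_\mu\sgn(\mu)\,|v_\mu|^2
\end{equation}
is constant. Hence the incoming and outgoing data
\[
\mbox{in}=\big(c_l(-\infty),\,c_{-l}(+\infty)\big)_{l=1}^m,\qquad
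\mbox{out}=\big(c_l(+\infty),\,c_{-l}(-\infty)\big)_{l=1}^m
\]
have the same Euclidean norm. In particular, a solution with no incoming data is
zero. By dimension, the incoming data can be prescribed freely, and the solution
then depends continuously on $E$.

Two solutions concern us. The Jost solution $\Psi^{\rm J}$ has
$c_\mu(-\infty)=\delta_{\mu j}$. We write ${\cal S}_{nj}$ for its coefficient
$c_n(+\infty)$, which is called ${\cal S}^{--}_{nj}$ in \cite{HJ}. The scattering
solution $\Psi^{\rm sc}$ has $c_l(-\infty)=\delta_{lj}$ and $c_{-l}(+\infty)=0$ for
$l>0$. We write ${\cal T}_l=c_l(+\infty)$ and ${\cal R}_l=c_{-l}(-\infty)$ for its
outgoing data.

\begin{thm}\label{stat}
There is $\beta>0$ such that, for small $\delta>0$ and $\eps>0$, uniformly in
$\delta$ and $E\in\Delta$, both ${\cal S}_{nj}$ and ${\cal T}_n$ have the form
\begin{equation}\label{LZ}
e^{-i\theta}\,e^{i\gamma(E)/\hbar}\,(1+O(\hbar)),
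\end{equation}
and $|{\cal R}_l|\le2e^{-\beta/\hbar}$ for every $l$.
\end{thm}

\subsection{Explicit Dissipative Paths}

For $K,y_0>0$, define
\[
D=\Big\{x+iy\ :\ sy>0,\quad\Big|\log\frac{|y|}{y_0}\Big|\le
K\Big(\frac\pi2-\arctan x\Big)\Big\},\qquad y_1=y_0e^{-K\pi}.
\]
This set contains the line $y=sy_0$. It also contains the horizontal half--line to
the left of each of its points.

\begin{lem}\label{paths}
One can choose $K$ and $y_0$ so that $D\subset\Omega$ and the following holds for
small $\delta>0$. For each $\mu\ne j$, every point of $D$ is reached from
$x=-\infty$ by a piecewise smooth graph $y=y(x)$ in $D$ on which $|y'|\le1$ and
\begin{equation}\label{damp}
\Im\big[(\wt k_j-\wt k_\mu)(1+iy')\big]\le-c\,\jx^{-2}.
\end{equation}
\end{lem}

\noindent{\bf Proof:}\quad
Define $f$ like $k_j-k_\mu$, but with $\lambda_l$ in place of $e_l$. It is real on
$\R$ and has non-zero limits at $\pm\infty$. By {\bf H2} it has at most one real
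zero, which does not depend on $E$, and $sf'<0$ there. Thus $s\jx^2f'$ is bounded
on $\R$ and is negative near the zero, while $|f|$ is bounded below elsewhere.
So there are $K$ and $c_0>0$ such that, for all $\mu\neq j$ and $E\in\Delta$,
\begin{equation}\label{K}
s\jx^2f'(x)-K|f(x)|\le-2c_0\qquad(x\in\R).
\end{equation}
From the given point of $D$, solve
\[
y'=-K\,\sgn(f(x))\,|y|\,\jx^{-2}
\]
towards the left. Along this graph, $\log|y|$ has slope $\pm K$ as a function of
$\arctan x$. The graph therefore stays in $D$, where $y_1\le|y|\le y_0e^{K\pi}$.
We require $y_0e^{K\pi}\le\min(b,1/K)$, so that $D\subset\Omega$ and $|y'|\le1$.
Taylor's formula and (\ref{K}) give
\[
\Im\big[f(x+iy)(1+iy')\big]=yf'(x)+y'f(x)+O(y^2\jx^{-2})
\le\frac{-2c_0|y|+Cy^2}{\jx^{2}},
\]
where $C$ does not depend on $y_0$. Fix $y_0$ so small that
$Cy_0e^{K\pi}\le c_0$. The right side is then at most $-c_0y_1\jx^{-2}$.

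Now let $r=\wt k_j-\wt k_\mu-f$. By Lemma \ref{cont}, $r\to0$ uniformly on
$\Omega\times\Delta$ as $\delta\to0$. Its limits at $\pm\infty$ are real, so
$\Im r=O(\jx^{-2-\nu})$ uniformly in $\delta$. Together these imply
$\jx^2\Im r\to0$ uniformly. Since $\jx^2y'$ is bounded,
$\jx^2\Im[r(1+iy')]\to0$ uniformly as well. This proves (\ref{damp}) with
$c=c_0y_1/2$. \ep

\noindent{\bf Proof of (\ref{LZ}) for ${\cal S}_{nj}$:}\quad
Expand $\Psi^{\rm J}$ on $\Omega$ in the continued frame $\wt\chi_\mu$, and put
$u_\mu=\wt v_\mu e^{-i\wt S_j/\hbar}$. Then
\begin{equation}\label{ueq}
u_\mu'=-\frac i\hbar\,(\wt k_j-\wt k_\mu)\,u_\mu+(\wt Mu)_\mu .
\end{equation}
On $T_-$ we have $u_\mu=c_\mu e^{i(S_\mu-S_j)/\hbar}$, so
$u_\mu\to\delta_{\mu j}$ as $x\to-\infty$. On $T_+$ the continued frame is the
original one, permuted and multiplied by constants. There
$\wt\chi_j=e^{-i\theta}\chi_n$ and $\wt S_j=S_n+\gamma$, so
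\begin{equation}\label{mono}
u_j=e^{i\theta}e^{-i\gamma/\hbar}\,c_n\qquad\mbox{on }T_+ .
\end{equation}
On both half--strips, each $u_\mu$ is a component of $c$ times a function that is
bounded for fixed $\eps$. By Lemma \ref{limits}, $N=\sup_D\max_\mu|u_\mu|$ is
finite.

For $\mu\ne j$ and $z\in D$, apply Duhamel's formula to (\ref{ueq}) along the path
of Lemma \ref{paths}. By (\ref{Mb}) and (\ref{damp}),
\[
|u_\mu(z)|\le CN\int_{-\infty}^x
e^{-c(\arctan x-\arctan x')/\hbar}\,\frac{dx'}{1+x'^2}\le C\hbar N .
\]
Since $\wt M_{jj}=0$, the equation for $u_j$ is
$u_j'=\sum_{\mu\ne j}\wt M_{j\mu}u_\mu$. Horizontal integration gives
$|u_j-1|\le C\hbar N$ on $D$. Hence $N\le1+C\hbar N$, and $N\le2$ for small
$\hbar$. Thus $u_j=1+O(\hbar)$ on $D$. Let $x\to+\infty$ along $y=sy_0$ in
(\ref{mono}). \ep

\subsection{Reflected Waves}

\begin{lem}\label{refl}
There is $\beta>0$, independent of $\delta$ and $E$, such that for small $\eps$ the
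Jost solution satisfies
$\rho:=\big(\sum_{l>0}|c_{-l}(+\infty)|^2\big)^{1/2}\le2e^{-\beta/\hbar}$.
\end{lem}

\noindent{\bf Proof:}\quad
Consider $F=2\Re\langle\Psi,\Pi\rangle$ along the graph
\[
y(x)=y_2\,e^{L(\pi/2-\arctan x)},\qquad y_2=b\,e^{-L\pi},\qquad L>0 .
\]
Here $0<y\le b$ and $y'=-Ly\jx^{-2}$. With $w=\langle\Psi,(E-h(z))\Psi\rangle$,
equation (\ref{sys}) gives
\[
\hbar\,\frac{dF}{dx}=-2y'|\Pi|^2-4\,(\Im w+y'\Re w).
\]
By {\bf H1} and Cauchy's formula, $\|h(z)-h(x)\|\le Cy\jx^{-2}$. So
$|\Im w|\le Cy\jx^{-2}|\Psi|^2$, while $\Re w\ge c|\Psi|^2$ by (\ref{pos}).
Choosing $L=C/c$, we get $dF/dx\ge0$.

At both ends of the graph, the $\phi_l$ become orthonormal and the $k_l$ become
real. The second equality in (\ref{current}) therefore holds in the limit. At
$-\infty$ only $v_j$ survives, so $F\ge0$ everywhere. At $+\infty$ we have
$\Im S_\mu\to y_2k_\mu(+\infty)$, and hence
\[
0\le\sum_{l>0}\Big(|c_l(+\infty)|^2e^{-2y_2k_l(+\infty)/\hbar}
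-|c_{-l}(+\infty)|^2e^{2y_2k_l(+\infty)/\hbar}\Big).
\]
Conservation of the current on $\R$ gives $\sum_{l>0}|c_l(+\infty)|^2=1+\rho^2$.
Let $\beta=2y_2\inf k_l(+\infty,E)$, the infimum being over $l>0$, $E$ and $\delta$.
Then $\beta>0$ and $\rho^2\le e^{-2\beta/\hbar}(1+\rho^2)$, which proves the
lemma. \ep

\noindent{\bf End of the Proof of Theorem \ref{stat}:}\quad
The incoming data of $\Psi^{\rm J}-\Psi^{\rm sc}$ have norm $\rho$, and so do its
outgoing data. Thus $|{\cal S}_{nj}-{\cal T}_n|\le\rho$ and $|{\cal R}_l|\le\rho$.
By Lemma \ref{cont}, $|\Im\theta|\le C$, and $\Im\gamma\le\beta/2$ for small
$\delta$. So $\rho$ is absorbed by the error term in (\ref{LZ}). \ep

\section{Solutions to the Time--Dependent Equation}

Define
\[
\omega_\mu(\pm\infty,E)=\int_0^{\pm\infty}\big(k_\mu(\pm\infty,E)-k_\mu(x,E)\big)\,dx .
\]
Each $E$--derivative of the integrand is bounded by a constant times
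$\|h(x)-h(\pm\infty)\|$. So $\omega_\mu$ is smooth in $E$, with bounds uniform in
$\delta$, and
\begin{equation}\label{phase}
S_\mu(x)=x\,k_\mu(\pm\infty,E)-\omega_\mu(\pm\infty,E)+O(\jx^{-1})
\qquad\mbox{for }\pm x\ge0 .
\end{equation}
For $g\in L^2(\Delta)$, we introduce the free wave packets
\[
W^\pm_\mu[g](x,t)=\phi_{|\mu|}(x)\int_\Delta
\frac{g(E)\,e^{i(xk_\mu(\pm\infty,E)-\omega_\mu(\pm\infty,E)-tE)/\hbar}}
{\sqrt{2k_{|\mu|}(\pm\infty,E)}}\,dE .
\]
Taking $k_\mu(\pm\infty,E)$ as the variable of integration and using Plancherel's
theorem, we find, for every $t$,
\begin{equation}\label{iso}
\|W^\pm_\mu[g](\cdot,t)\|=\sqrt{\pi\hbar}\ \|g\|_{L^2(\Delta)} .
\end{equation}

\begin{prop}\label{scat}
Fix $\eps$ and $\delta$, and let $Q$ be continuous on $\Delta$. Equation
(\ref{schr}) has exactly one solution with $\|\psi-W_j^-[Q]\|\to0$ as
$t\to-\infty$. It satisfies
\[
\lim_{t\to+\infty}\Big\|\psi-\sum_{l=1}^m\big(W_l^+[Q{\cal T}_l]
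+W^-_{-l}[Q{\cal R}_l]\big)\Big\|=0 .
\]
\end{prop}

\noindent{\bf Remark:}\quad
The incoming state $\psi_j^-(x,t,\eps,-)$ of \cite{HJ} is $W_j^-[Q]$. The wave it
transmits on level $n$ is $W_n^+[Q{\cal T}_n]$. In \cite{HJ}, the outgoing wave
$\psi_n^-(x,t,\eps,+)$ is computed from the Jost solution and equals
$W_n^+[Q{\cal S}_{nj}]$. Our theorem covers both.

\section{Asymptotics of the Non--Adiabatic Wave}

As in \cite{HJ}, the energy density is
$Q(E,\eps)=P(E,\eps)\,e^{-(G(E)+iJ(E))/\eps^2}$, subject to three conditions.

\medskip\noindent
{\bf C1}:\quad $G\in C^3(\Delta)$ is non-negative and vanishes only at an interior
point $E_0$, where $G''(E_0)>0$.\\[1mm]
{\bf C2}:\quad $J\in C^3(\Delta)$ is real.\\[1mm]
{\bf C3}:\quad $P(\cdot,\eps)$ is bounded in $C^1(\Delta)$, uniformly in $\eps$.

\medskip
We set $E(k)=k^2/2+e_n(+\infty)$ and
\begin{align*}
\alpha(E)&=G(E)+\Im\gamma(E),\\
\kappa(E)&=J(E)-\Re\gamma(E)+\omega_n(+\infty,E),\\
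\Lambda(k)&=\alpha(E(k))+i\kappa(E(k)).
\end{align*}

\begin{thm}\label{main}
Assume {\bf H1}--{\bf H3} and {\bf C1}--{\bf C3}, and let $n=\pi(j)$. There are
$\delta_0,\eps_0,C>0$ such that the following holds for $0<\delta<\delta_0$ and
$0<\eps<\eps_0$.

The function $\alpha$ attains its minimum on $\Delta$ at a single point $E^*$,
which is interior and non-degenerate. Define
\begin{align*}
k^*&=\sqrt{2(E^*-e_n(+\infty))},& a_+&=k^*\kappa'(E^*),\\
B_+&=(\Re\Lambda''(k^*))^{-1/2},& A_+&=B_+\,\Lambda''(k^*),
\end{align*}
and
\begin{align*}
{\cal G}(x,t)={}&\phi_n(x)\ e^{-i\theta}\,\eps^{3/2}\,\pi^{3/4}\,\sqrt{k^*B_+}\ P(E^*,\eps)\,
e^{-\alpha(E^*)/\eps^2}\,e^{-i(\kappa(E^*)-k^*a_+)/\eps^2}\\
&\times\ e^{it({k^*}^2/2-e_n(+\infty))/\eps^2}\
\varphi_0(A_++itB_+,\,B_+,\,\eps^2,\,a_++k^*t,\,k^*,\,x).
\end{align*}
{\rm i)} For every $t\in\R$, in the norm of $L^2(\R,\C^m)$,
\[
\|W_n^+[Q{\cal T}_n]-{\cal G}\|+\|W_n^+[Q{\cal S}_{nj}]-{\cal G}\|
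\le C\,\eps^{5/2}\,e^{-\alpha(E^*)/\eps^2}.
\]
{\rm ii)} The solution $\psi$ of (\ref{schr}) that is asymptotic to $W_j^-[Q]$ in
the past satisfies, for $t>0$,
\[
\big\|\langle\phi_n(x),\psi(x,t)\rangle\,\phi_n(x)-{\cal G}(x,t)\big\|
\le C\,\eps^{5/2}\,e^{-\alpha(E^*)/\eps^2}+C_{\eps,\delta}/t .
\]
\end{thm}

\noindent{\bf Proof:}\quad
On a fixed interval around $E_0$, $G''$ has a positive lower bound. Outside any
smaller such interval, $G$ has a positive lower bound. Since $\Im\gamma\to0$ in
$C^2(\Delta)$, the assertions about $E^*$ follow for small $\delta$. Moreover,
$E^*$ stays away from $\partial\Delta$, and $\alpha(E)-\alpha^*\ge c(E-E^*)^2$ on
$\Delta$, where $\alpha^*=\alpha(E^*)$.

Let $I=\{k>0:E(k)\in\Delta\}$. By Theorem \ref{stat}, each of the two waves in i)
has the form
\begin{equation}\label{four}
\frac{e^{-i\theta}}{\sqrt2}\,\phi_n(x)\int_\R\Phi(k)\,e^{i(kx-tE(k))/\hbar}\,dk ,
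\end{equation}
where $\Phi=0$ outside $I$ and
\[
\Phi(k)=\sqrt k\,P(E(k),\eps)\,e^{-\Lambda(k)/\hbar}\,(1+O(\hbar))\qquad\mbox{on }I .
\]
Put $q=k-k^*$. The second order Taylor polynomial of $\Lambda$ at $k^*$ is
\[
\Lambda_2(k)=\alpha^*+i\kappa(E^*)+ia_+q+\frac{A_+}{2B_+}\,q^2 .
\]
We compare $\Phi$ with $\Phi_0(k)=\sqrt{k^*}\,P(E^*,\eps)\,e^{-\Lambda_2(k)/\hbar}$.
On $I$, both $\Re\Lambda$ and $\Re\Lambda_2$ are at least $\alpha^*+cq^2$, and
$|\Lambda-\Lambda_2|\le C|q|^3$. The inequality
$|e^{-w}-e^{-w'}|\le|w-w'|\max(|e^{-w}|,|e^{-w'}|)$ and {\bf C3} give
\begin{equation}\label{point}
|\Phi-\Phi_0|\le C\Big(\hbar+|q|+\frac{|q|^3}{\hbar}\Big)\,e^{-(\alpha^*+cq^2)/\hbar}.
\end{equation}
This also holds outside $I$, because there $\Phi=0$ and $|q|$ is bounded below.
Scaling $q$ by $\eps$, we see that the right side of (\ref{point}) has $L^2$ norm
$O(\eps^{3/2}e^{-\alpha^*/\hbar})$. Plancherel's theorem contributes the factor
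$\sqrt{2\pi}\,\eps$. So replacing $\Phi$ by $\Phi_0$ changes (\ref{four}) by
$O(\eps^{5/2}e^{-\alpha^*/\hbar})$ in $L^2$, uniformly in $t$.

The integral with $\Phi_0$ is Gaussian. Write $A(t)=A_++itB_+$ and
$a(t)=a_++k^*t$. Since $E(k)=E^*+k^*q+q^2/2$, it equals
$\sqrt{k^*}\,P(E^*,\eps)\,e^{-(\alpha^*+i\kappa(E^*))/\hbar}$ times
\[
e^{i(k^*x-tE^*)/\hbar}\,\sqrt{\frac{2\pi\hbar B_+}{A(t)}}\,
\exp\Big(-\frac{B_+(x-a(t))^2}{2\hbar A(t)}\Big).
\]
We have $k^*x-tE^*=k^*(x-a(t))+k^*a_++t({k^*}^2/2-e_n(+\infty))$. Comparison with
(\ref{gauss}) shows that (\ref{four}) with $\Phi_0$ is exactly ${\cal G}$. This
proves i).

For ii), project the limit in Proposition \ref{scat} onto $\phi_n(x)$. Only
$W_n^+[Q{\cal T}_n]$ and $W_{-n}^-[Q{\cal R}_n]$ remain. By (\ref{iso}) and Theorem
\ref{stat}, the second has norm $O(\eps e^{-\beta/\hbar})$. This is negligible,
since $\alpha^*\le\alpha(E_0)=\Im\gamma(E_0)\le\beta/2$. After doubling $C$, we
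obtain ii) without its last term for all $t\ge t_0(\eps,\delta)$. The left side of
ii) is bounded in $t$, so the term $C_{\eps,\delta}/t$ covers $0<t<t_0$. \ep

\begin{prop}\label{sharp}
For each small $\delta>0$, the exponent $5/2$ in Theorem \ref{main} i) cannot be
increased, even if one allows an additional error $O_\eps(1/t)$.
\end{prop}

\noindent{\bf Proof:}\quad
Take $P=E-E^*$, so that ${\cal G}=0$. By (\ref{iso}) and (\ref{LZ}), each of the two
waves has a norm that is independent of $t$ and at least
\[
c\,\eps\Big(\int_\Delta(E-E^*)^2e^{-2\alpha(E)/\eps^2}\,dE\Big)^{1/2}
\ge c'\,\eps^{5/2}\,e^{-\alpha^*/\eps^2}.
\]
Letting $t\to\infty$ removes any term $O_\eps(1/t)$. By linearity in $P$, a larger
exponent thus fails for at least one of the fixed choices $P=1$ and $P=E$. \ep

\noindent{\bf Remarks:}\\
i)\quad The discrepancy with \cite{HJ} arises in the proof of Lemma 5.1 there. An
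error of size $\eps^\sigma$ on a momentum interval of length $\eps^\sigma$, with
$\sigma$ near $1$, is counted as $\eps^{1+2\sigma}$. Parseval's identity gives
$\eps^{1+3\sigma/2}$.\\
ii)\quad The loss comes only from the Gaussian approximation. By (\ref{iso}) and
(\ref{LZ}), both waves equal $W_n^+[Qe^{-i\theta}e^{i\gamma/\hbar}]$ up to
$O(\eps^{7/2}e^{-\alpha^*/\eps^2})$.\\
iii)\quad One may let $G$ depend on $\delta$, provided $\alpha$ has a unique
minimum that is interior and non-degenerate. The proof is the same, with constants
that depend on $\delta$.

\section{Technicalities}

\noindent{\bf Proof of Lemma \ref{cont}:}\quad
By {\bf H1}, $h(z,\delta)\to h(z,0)$ uniformly in the strip as $\delta\to0$. The
$\lambda_l$ are uniformly separated on a neighborhood of $\Omega$ of fixed width.
So for small $\delta$, $h(z,\delta)$ has exactly one eigenvalue $\wt e_l(z)$ near
each $\lambda_l(z)$ there, and $\wt e_l\to\lambda_l$ uniformly. By the Riesz
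formula, $\wt e_l$ and its eigenprojection ${\cal P}_l$ are analytic and bounded,
and differ from their limits by $O(\jx^{-2-\nu})$. Cauchy's formula gives the same
bound for their derivatives on $\Omega$. For real $|x|\ge R$, the $\wt e_l$ are
real and ordered like the $\lambda_l$. Hence $\wt e_l=e_l$ on $T_-$ and
$\wt e_l=e_{\pi(l)}$ on $T_+$.

For real $x\le-R$, the normalization of $\phi_l$ implies
$\phi_l'={\cal P}_l'\phi_l$. This linear equation continues $\phi_l$ to the simply
connected set $\Omega$, where it remains an eigenvector. Gronwall's inequality, in
both directions, gives $c\le|\wt\phi_l|\le C$. Since the ${\cal P}_l$ are bounded,
the matrix of eigenvectors has a bounded inverse. On $T_+$, the vectors
$\wt\phi_l$ and $\phi_{\pi(l)}$ solve the same equation and are proportional at $R$.
This proves i) and ii).

The bound in $C^3(\Delta)$ follows by differentiating under the integral. The real
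segments of $\zeta$ contribute nothing to $\Im\gamma$. The integral over the
remaining arc converges, with all its $E$--derivatives, to that of
$\sqrt{2(E-\lambda_j(z))}$. By Cauchy's theorem, the latter equals the integral
over $[-R,R]$, which is real. \ep

\noindent{\bf Proof of Lemma \ref{loops}:}\quad
Three of the $\lambda_l$ cannot meet at one point with the same value, since the
one with the middle index would violate {\bf H2}. In a small disc around a
crossing, the two eigenvalues involved therefore stay isolated from the others.
The square of their difference is analytic, with a double zero when $\delta=0$.
By Rouch\'e's theorem it has two zeros for small $\delta>0$. They are not real, so
by Schwarz reflection they form a conjugate pair of simple zeros. Outside these
discs, all eigenvalues are simple for $|y|\le b$.

Now deform $\zeta$ into the succession, from left to right, of the elementary loops
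around the zeros with $sy>0$. These loops have the orientation of $\zeta$. A loop
exchanges the two levels concerned. It contributes nothing if the level being
followed is not one of them. \ep

\noindent{\bf Proof of Lemma \ref{limits}:}\quad
By (\ref{veq}),
\[
c_\mu'=\sum_{\mu'}M_{\mu\mu'}\,e^{i(S_{\mu'}-S_\mu)/\hbar}\,c_{\mu'} .
\]
The $\Im S_\mu$ are bounded. So by Lemma \ref{cont}, the coefficient matrix is
$O_{\eps,\delta}(\jx^{-2})$ on $\R\cup T_-\cup T_+$, and it is continuous in $E$.
Gronwall's inequality bounds the propagator and its inverse, uniformly in $E$.
Integration along the real axis gives the limits, with error
$O_{\eps,\delta}(\jx^{-1})$. A vertical segment adds $O_{\eps,\delta}(\jx^{-2})$.
The limiting propagators are invertible, and they are continuous in $E$ because the
convergence is uniform. \ep

\noindent{\bf Proof of Proposition \ref{scat}:}\quad
Constants in this proof may depend on $\eps$ and $\delta$. Put
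\[
\psi(x,t)=\int_\Delta Q(E)\,\Psi^{\rm sc}(x,E)\,e^{-itE/\hbar}\,dE .
\]
By (\ref{frame}), (\ref{phase}) and Lemma \ref{limits},
\begin{align}
\psi={}&\sum_\mu\Big(1_{x<0}\,W_\mu^-[Q\,c_\mu(-\infty)]
+1_{x>0}\,W_\mu^+[Q\,c_\mu(+\infty)]\Big)\nonumber\\
&+\int_\Delta Q(E)\,r(x,E)\,e^{-itE/\hbar}\,dE,\label{split}
\end{align}
where $|r(x,E)|\le C\jx^{-1}$. With (\ref{iso}), this gives
$\|\psi(t)\|\le C\sup|Q|$. The map $t\mapsto Qe^{-itE/\hbar}$ is $C^1$ in the
supremum norm, so $\psi$ is $C^1$ in $t$ with values in $L^2$. It satisfies
(\ref{schr}) pointwise. Hence $\psi(t)\in H^2$, and $\psi$ is a solution in $L^2$.

As $|t|\to\infty$, the last integral in (\ref{split}) tends to zero for each $x$,
by the Riemann--Lebesgue lemma. It tends to zero in $L^2$ by dominated convergence.

Next, we claim that the norm of $W^\pm_\mu[g]$ on the half--line $\{x:\mu xt\le0\}$
tends to zero as $|t|\to\infty$. By (\ref{iso}), we may take $g$ smooth and
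supported in the interior of $\Delta$. On that half--line, the phase $xk_\mu-tE$
has $E$--derivative $x/k_\mu-t$, of modulus at least $c(|x|+|t|)$. Its second
derivative is $O(|x|)$. One integration by parts gives
$|W^\pm_\mu[g]|\le C_g/(|x|+|t|)$, which proves the claim.

Consequently, as $t\to-\infty$ only the terms of (\ref{split}) with incoming data
survive, and as $t\to+\infty$ only those with outgoing data survive. In the
surviving terms the cutoffs can be dropped. This gives both limits. Uniqueness
follows because the evolution is unitary. \ep

\end{document}
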